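# A short proof of sharp Hölder regularity for the Neumann problem in metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capogna, Gibara, Korte and Shanmugalingam proved a sharp Hölder estimate, and a converse, for the $p$-Laplace Neumann problem with Morrey data in metric measure spaces. Their proof uses the Keith–Zhong theorem, an Adams inequality, a weighted iteration lemma, and an estimate for Riesz measures of superharmonic functions. We prove the full theorem, and its local version for signed measures, without these tools. The datum is controlled by Fubini's theorem and a geometric series, and the converse follows from one test function.

## 1. Statements

Fix $1<p<\infty$. Let $\Omega$ be a bounded domain in a complete metric space and put $X=\overline\Omega$. All balls are open balls of $X$. Assume that $(X,d,\mu)$ is doubling and supports a $p$-Poincaré inequality. Let $\nu$ be a Radon measure on $\partial\Omega$ such that, for some $0<\Theta<p$,

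$$
\nu(B(\xi,r))\approx r^{-\Theta}\mu(B(\xi,r))\qquad(\xi\in\partial\Omega,\ 0<r<2\operatorname{diam}\partial\Omega). \tag{1}
$$

As in [CGKS], $\mu(\partial\Omega)=0$, the space $N^{1,p}(\Omega)$ is identified with $N^{1,p}(X)$, and $\nabla$ is a Cheeger gradient. Continuity of a Sobolev function refers to a suitable representative. Write $w_B$ for the $\mu$-mean of $w$ on $B$, and set

$$
A(a)=|a|^{p-2}a,\qquad G_w(x,r)=\Big(\frac1{\mu(B(x,r))}\int_{B(x,r)}|\nabla w|^p\,d\mu\Big)^{1/p}.
$$

Let $\sigma$ be a finite signed Radon measure on $X$, and let $U\subset X$ be open. We say that $u\in N^{1,p}(U)$ *solves $-\Delta_pu=\sigma$ in $U$* if

$$
\int_U A(\nabla u)\cdot\nabla\varphi\,d\mu=\int_U\varphi\,d\sigma\qquad\text{for all }\varphi\in N^{1,p}(X)\cap C_c(U). \tag{2}
$$

A weak solution of the Neumann problem with datum $f\in L^{p'}(\partial\Omega,\nu)$, in the sense of [CGKS], satisfies (2) with $U=X$ and $d\sigma=f\,d\nu$.

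For $E\subset\partial\Omega$, the Morrey condition $f\in M^{1,-(\alpha+\Theta)}(E,\nu)$ says that the $\nu$-mean of $|f|$ on $B(\xi,r)$ is $O(r^{\alpha+\Theta})$, uniformly for $\xi\in E$ and $0<r\le R_0$. As in the proofs in [CGKS], localizing to $E$ restricts the centres of the balls. Only small radii matter, since balls of radius at least a fixed number have measure bounded below. By (1), the condition is therefore equivalent to

$$
\int_{B(\xi,r)}|f|\,d\nu\le Mr^\alpha\mu(B(\xi,r))\qquad(\xi\in E,\ r\text{ small}) \tag{3}
$$

for some $M$.

Let $\tau\in(0,1)$ be the interior Hölder exponent of $p$-harmonic functions from [KS, Theorem 5.2], recalled in (6) below. Put

$$
\beta=\frac{p+\alpha}{p-1}.
$$

The range $-p<\alpha<-p(1-\tau)-\tau$ of [CGKS] is exactly $0<\beta<\tau$.

**Theorem A** (the main theorem, [CGKS, Theorem 1.7]). *Let $u$ be a weak solution of the Neumann problem with datum $f$.*

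1. *If $f\in M^{1,-(\alpha+\Theta)}(\partial\Omega,\nu)$ and $0<\beta<\tau$, then $u$ is $\beta$-Hölder continuous on $\overline\Omega$.*
2. *Suppose that $f$ does not change sign in a ball $B_{4R}$ centred on $\partial\Omega$, and that $u$ is $\lambda$-Hölder continuous on $B_{4R}$, where $0<\lambda<\frac{p-\Theta}{p-1}$. Then $f\in M^{1,-(\lambda(p-1)-p+\Theta)}(\partial\Omega\cap B_R,\nu)$.*

We also prove the local statement behind part 1.

**Theorem B** (cf. [CGKS, Theorem 1.10]). *Let $u$ solve $-\Delta_pu=\sigma$ in $B(z,2R)$. Suppose that $0<\beta<\tau$ and*

$$
|\sigma|(B(x,t))\le Mt^\alpha\mu(B(x,t))\qquad(x\in X,\ 0<t\le\operatorname{diam}X). \tag{4}
$$

*Then $r^{1-\beta}G_u(x,r)$ is bounded for $x\in B(z,R)$ and $0<r\le R$. That is, $|\nabla u|\in M^{p,\frac{1+\alpha}{1-p}}(B(z,R))$. Moreover, $u$ is $\beta$-Hölder continuous on $B(z,R)$.*

In [CGKS], condition (4) is displayed for boundary centres but used for all centres. For measures on $\partial\Omega$ the two versions are equivalent, as shown at the end of §6. For general measures all centres are needed: consider $p=2$ and a smooth cutoff of $|x|^{-1/4}$ in the unit ball of $\mathbb R^3$.

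## 2. Previous work and what is new

In $\mathbb R^n$, the link between growth of the measure and Hölder continuity was developed by Rakotoson–Ziemer [RZ], Kilpeläinen [K] and Kilpeläinen–Zhong [KiZ], and for signed measures by Ono [O]. Mäkäläinen [M1] treated nonnegative measures in metric spaces. Theorems A and B are due to [CGKS], and theirs is the simplest proof I know in this generality. I was not able to search the literature, and the other references are cited from memory.

What is new here is the proof. Like [M1] and [CGKS], it uses the classical Morrey–Campanato comparison of $u$ with a $p$-harmonic function $v$. The tools used to carry out that comparison, and to prove the converse, are replaced as follows.

| Task | In [CGKS] | Here |
|---|---|---|
| Bound the action of $\sigma$ on $u-v$ | Keith–Zhong [KeZ] and the Adams inequality [M2] | Fubini and a geometric series |
| Evaluate functions on the support of $\sigma$ | Traces and Lebesgue points outside sets of zero capacity | Only continuous functions are evaluated |
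| Pass to all scales | A weighted Giaquinta iteration lemma | The implication $e(r)\le K\Rightarrow e(\theta r)\le K$ |
| Prove the converse | The Riesz measure estimate [BMS, Lemma 4.8] | One test function |

The main observation is that the sharp Hölder exponent does not require a sharp embedding. The Adams inequality gives optimal integrability with respect to $|\sigma|$, but the comparison needs only an $L^1(|\sigma|)$ bound with the right power of the radius. Because $\alpha>-p$, that bound follows by estimating each scale separately and adding.

The elementary devices are classical. Telescoping over balls is as in [HK], summation over scales is familiar from trace theorems such as [Ma], and Lemma 1 is a Caccioppoli estimate in which the measure term is kept.

## 3. Background used

Constants $C$ depend only on $p$, $\alpha$ and the structural constants of $(X,d,\mu,\nabla)$. We use four standard facts. All are also used in [CGKS], and none involves an inhomogeneous equation.

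**(a) Calculus** ([C], [BB]). The space $X$ is compact and connected, and Lebesgue's differentiation theorem holds for $\mu$. The gradient is linear and local, obeys the product and chain rules, and satisfies $|\nabla\eta|\le C\operatorname{Lip}(\eta)$. The space $\operatorname{Lip}_c(B)$ of Lipschitz functions with compact support in a ball $B$ is dense in $N_0^{1,p}(B)$.

**(b) Poincaré inequality** ([HK]). There is $\kappa\ge1$ such that, for $B=B(x,r)$ and $w\in N^{1,p}(\kappa B)$,

$$
\Big(\frac1{\mu(B)}\int_B|w-w_B|^p\,d\mu\Big)^{1/p}\le Cr\,G_w(x,\kappa r). \tag{5}
$$

We put $r_0=\operatorname{diam}X/(8\kappa)$.

**(c) Harmonic replacement** (the direct method; see [C]). If $B$ has radius at most $r_0$ and $u\in N^{1,p}(B)$, then $\int_B|\nabla v|^p\,d\mu$ has a minimizer $v$ in $u+N_0^{1,p}(B)$. It is $p$-harmonic, meaning that $\int_BA(\nabla v)\cdot\nabla\varphi\,d\mu=0$ for all $\varphi\in N_0^{1,p}(B)$.

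**(d) The exponent $\tau$** ([KS, §4 and Theorem 5.2]). Every $p$-harmonic function is continuous. There is a structural constant $L\ge2\kappa$ such that, if $B=B(x,s)$, $Ls\le r_0$, and $v$ is $p$-harmonic in $LB$, then for $0<t\le s$,

$$
\operatorname*{osc}_{B(x,t)}v\le C\Big(\frac ts\Big)^\tau\operatorname*{osc}_Bv,
\qquad
\operatorname*{osc}_Bv\le C\Big(\frac1{\mu(2B)}\int_{2B}|v-v_{2B}|^p\,d\mu\Big)^{1/p}. \tag{6}
$$

The first inequality is what defines $\tau$ in the theorems.

## 4. One test function, and the converse

**Lemma 1.** *Let $B=B(x,r)$. Let $u$ be a continuous solution of $-\Delta_pu=\sigma$ in $2B$ with $\operatorname{osc}_{2B}u\le\omega<\infty$. If $\sigma$ has one sign on $2B$, then*

$$
\int_B|\nabla u|^p\,d\mu+\omega\,|\sigma|(B)\le C\omega^pr^{-p}\mu(B).
$$

*Proof.* Replacing $(u,\sigma)$ by $(-u,-\sigma)$ if necessary, assume that $\sigma\ge0$ on $2B$. Put $h=\omega+\sup_{2B}u-u$, so that $\omega\le h\le2\omega$ on $2B$. Choose $\eta\in\operatorname{Lip}_c(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$, and $|\nabla\eta|\le C/r$. Testing (2) with $\eta^ph$ and using Young's inequality gives

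$$
\begin{aligned}
\int\eta^p|\nabla u|^p\,d\mu+\int\eta^ph\,d\sigma
&=p\int h\,\eta^{p-1}A(\nabla u)\cdot\nabla\eta\,d\mu\\
&\le\frac12\int\eta^p|\nabla u|^p\,d\mu+C\omega^pr^{-p}\mu(2B).
\end{aligned}
$$

Absorb the first term on the right, then use $h\ge\omega$ and doubling. ∎

**Proof of Theorem A, part 2.** Let $H>0$ be a $\lambda$-Hölder constant for $u$ on $B_{4R}$. For $\xi\in\partial\Omega\cap B_R$ and $r\le R$, apply Lemma 1 on $B(\xi,r)$ with $\omega=H(4r)^\lambda$. Dividing by $\omega$ gives

$$
\int_{B(\xi,r)}|f|\,d\nu\le C(4^\lambda H)^{p-1}\,r^{\lambda(p-1)-p}\,\mu(B(\xi,r)).
$$

This is (3) with $\alpha=\lambda(p-1)-p$. ∎

Lemma 1 also turns (6) into a statement about gradients. Let $v$ be $p$-harmonic in $B(x,r)$, where $r\le r_0$, and let $0<\theta\le1/(2L)$. Apply Lemma 1 with $\sigma=0$, then (6) with $s=r/L$, and then (5) and doubling. This gives

$$
G_v(x,\theta r)\le\frac C{\theta r}\operatorname*{osc}_{B(x,2\theta r)}v\le C\theta^{\tau-1}G_v(x,r), \tag{7}
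$$

with $C$ independent of $\theta$.

## 5. A sum over scales

Let $w\in N^{1,p}(B(x,4\kappa r))$, let $x$ be a Lebesgue point of $w$, and let $d(x,y)\le3r$. Then

$$
|w(x)-w_{B(y,r)}|\le C\sum_{k\ge0}t_k\,G_w(x,t_k),\qquad t_k=2^{-k}\cdot4\kappa r. \tag{8}
$$

To see this, put $B_k=B(x,2^{-k}\cdot4r)$. The left side is at most

$$
|w_{B(y,r)}-w_{B_0}|+\sum_{k\ge0}|w_{B_{k+1}}-w_{B_k}|.
$$

Each of the inclusions $B(y,r)\subset B_0$ and $B_{k+1}\subset B_k$ is between balls of comparable measure. Applying (5) on the larger ball of each pair gives (8).

We use (8) twice: now to control the datum, and in §6 to obtain continuity.

**Lemma 2.** *Assume (4) with $\alpha>-p$. If $B=B(x_0,r)$, $r\le r_0$, and $\varphi\in\operatorname{Lip}_c(B)$, then*

$$
\int|\varphi|\,d|\sigma|\le CMr^{1+\alpha}\mu(B)\,G_\varphi(x_0,r).
$$

*Proof.* Since $X$ is connected and $r\le r_0$, there is a point $y_0$ with $d(x_0,y_0)=2r$. The function $\varphi$ is continuous and vanishes on $B(y_0,r)$. Hence (8) gives

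$$
|\varphi(x)|\le C\sum_{k\ge0}t_kG_\varphi(x,t_k)\qquad\text{for every }x\in B. \tag{9}
$$

Fix $t=t_k$, and note that $t\le\operatorname{diam}X$. If $d(x,y)<t$, then $\mu(B(y,t))\le C\mu(B(x,t))$. By Fubini's theorem and (4),

$$
\int_XG_\varphi(x,t)^p\,d|\sigma|(x)
\le C\int_B|\nabla\varphi(y)|^p\,\frac{|\sigma|(B(y,t))}{\mu(B(y,t))}\,d\mu(y)
\le CMt^\alpha\mu(B)\,G_\varphi(x_0,r)^p.
$$

Since $|\sigma|(B)\le Mr^\alpha\mu(B)$, Hölder's inequality yields

$$
\int_Bt\,G_\varphi(x,t)\,d|\sigma|(x)\le C\Big(\frac tr\Big)^{1+\alpha/p}Mr^{1+\alpha}\mu(B)\,G_\varphi(x_0,r).
$$

Sum over $t=t_k$ and use (9). The series is geometric, and it converges because $1+\alpha/p>0$. ∎

## 6. Hölder continuity

**Proof of Theorem B.** Put $\rho=\min\{R,r_0\}$ and fix $x\in B(z,R)$. For $0<r\le\rho$ define

$$
e(r)=r^{1-\beta}G_u(x,r).
$$

*Step 1: comparison.* Let $B=B(x,r)$, and let $v$ be the harmonic replacement of $u$ in $B$. By minimality, $G_v(x,r)\le G_u(x,r)$, and hence $G_{u-v}(x,r)\le2G_u(x,r)$.

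By (2) and Lemma 2, every $\varphi\in\operatorname{Lip}_c(B)$ satisfies

$$
\int_BA(\nabla u)\cdot\nabla\varphi\,d\mu\le CMr^{1+\alpha}\mu(B)\,G_\varphi(x,r).
$$

Both sides are continuous in the $N^{1,p}$ norm of $\varphi$, so by density the inequality holds for $\varphi=u-v$. Put

$$
D=(A(\nabla u)-A(\nabla v))\cdot(\nabla u-\nabla v).
$$

Since $\int_BA(\nabla v)\cdot\nabla(u-v)\,d\mu=0$, we obtain

$$
\int_BD\,d\mu\le CMr^{1+\alpha}\mu(B)\,G_u(x,r). \tag{10}
$$

By the Cauchy–Schwarz inequality,

$$
D\ge(|\nabla u|^{p-1}-|\nabla v|^{p-1})(|\nabla u|-|\nabla v|)\ge0.
$$

In particular, $D\ge\frac12(1-2^{1-p})|\nabla u|^p$ wherever $|\nabla u|>2|\nabla v|$. Therefore

$$
|\nabla u|^p\le2^p|\nabla v|^p+CD\qquad\text{a.e. in }B.
$$

Average this over $B(x,\theta r)$, where $0<\theta\le1/(2L)$. By (7), (10) and doubling,

$$
G_u(x,\theta r)^p\le C_1\theta^{p(\tau-1)}G_u(x,r)^p+C_\theta Mr^{1+\alpha}G_u(x,r).
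$$

Here $C_1$ is independent of $\theta$, and neither constant depends on $x$ or $r$. Multiply by $(\theta r)^{p(1-\beta)}$ and use $1+\alpha=(p-1)(\beta-1)$ to get

$$
e(\theta r)^p\le C_1\theta^{p(\tau-\beta)}e(r)^p+C_\theta M\,e(r). \tag{11}
$$

*Step 2: the gradient bound.* Since $\beta<\tau$, we can fix $\theta$ so that $C_1\theta^{p(\tau-\beta)}\le\frac12$. Let

$$
K=\max\Big\{(2C_\theta M)^{1/(p-1)},\ \sup_{y\in B(z,R)}\rho^{1-\beta}G_u(y,\rho)\Big\}.
$$

This is finite because $|\nabla u|\in L^p(B(z,2R))$ and $\inf_y\mu(B(y,\rho))>0$.

We have $e(\rho)\le K$. If $e(r)\le K$, then (11) gives $e(\theta r)^p\le\frac12K^p+\frac12K^p=K^p$. Thus $e(\theta^k\rho)\le K$ for every $k\ge0$. Doubling covers the intermediate radii, so

$$
G_u(x,r)\le CKr^{\beta-1}\qquad(x\in B(z,R),\ 0<r\le\rho). \tag{12}
$$

For $\rho\le r\le R$, the quantity $r^{1-\beta}G_u(x,r)$ is bounded for the same reason that $K$ is finite. This proves the gradient assertion.

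*Step 3: continuity.* Let $x,y\in B(z,R)$ be Lebesgue points of $u$ with $0<r=d(x,y)<\rho/(4\kappa)$. Use (8) to compare both $u(x)$ and $u(y)$ with $u_{B(y,r)}$. By (12), and since $\beta>0$,

$$
|u(x)-u(y)|\le CK\sum_{k\ge0}t_k^\beta\le CK\,d(x,y)^\beta.
$$

Lebesgue points have full measure and are dense. So $u$ has a representative satisfying this bound for all $x,y\in B(z,R)$ with $d(x,y)<\rho/(4\kappa)$. This representative is bounded, because $B(z,R)$ is totally bounded. It is therefore $\beta$-Hölder continuous on all of $B(z,R)$. ∎

**Proof of Theorem A, part 1.** Let $d\sigma=f\,d\nu$. A ball $B(x,t)$ that misses $\partial\Omega$ has $|\sigma|$-measure zero. If it contains a point $\xi\in\partial\Omega$, then

$$
B(x,t)\subset B(\xi,2t)\subset B(x,3t).
$$

Hence (3) and doubling give (4) for small $t$. After enlarging $M$, (4) holds for all $t\le\operatorname{diam}X$. Now apply Theorem B with $R>\operatorname{diam}X$, so that $B(z,R)=\overline\Omega$. ∎
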